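\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The constant in optimal pebbling of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $n\ge1$ the optimal pebbling number of the hypercube satisfies
\[
\frac{31}{24}\left(\frac43\right)^n\,\le\,o(Q_n)\,\le\,7\left(\frac43\right)^n.
\]
In particular, the weight-function bound $(4/3)^n$ is not asymptotically exact. We also
determine, up to a constant factor, the optimal pebbling numbers of the Cartesian powers
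of every connected graph.
\end{abstract}

\section*{Introduction}

In graph pebbling, which first appeared in the work of Chung~\cite{Chung}, pebbles are
distributed over the vertices of a graph $G$, and a move trades two pebbles on a vertex
for one pebble on a neighbor. A distribution $D$ is solvable if each vertex can be reached
by a pebble after suitable moves. The least size $|D|$ of a solvable distribution is the
optimal pebbling number $o(G)$ of Pachter, Snevily and Voxman~\cite{PSV}, who asked for its
value on the hypercube $Q_n$.

Moews~\cite{Moews} proved that $(4/3)^n\le o(Q_n)\le(4/3)^{n+O(\log n)}$, and Fu, Huang and
Shiue~\cite{FHS} reduced the upper bound to $O(n^{3/2}(4/3)^n)$. Explicit distributions
were given in~\cite{HHH,Herscovici}. Recently Pachter~\cite{Pachter} proved that
$o(Q_n)=\Theta((4/3)^n)$. His lower constant is $1$, and his certified upper constant
exceeds $10^{8\cdot10^{12}}$. Each step of his recursion loses only a factor $1+o(1)$, so
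it is natural to ask whether $o(Q_n)\sim(4/3)^n$. We answer this in the negative and
locate the ratio within a factor of $5.5$.

\begin{theorem}[Main theorem]\label{thm:main}
For every $n\ge1$,
\[
\frac{31}{24}\left(\frac43\right)^n\,\le\,o(Q_n)\,\le\,7\left(\frac43\right)^n.
\]
\end{theorem}

The loss in the lower bound comes from asking for just one pebble. To deliver
$T\ge2^{16}$ pebbles to any target, $(T+24\sqrt T)(4/3)^n$ pebbles suffice in every
dimension (Theorem~\ref{thm:demand}). The corresponding lemma of~\cite{Pachter} requires
$T\ge2^{\Omega(\sqrt n)}$.

We also extend the theorem of~\cite{Pachter} from $Q_n$, the $n$th Cartesian power of an
edge, to the Cartesian powers $G^n$ of any finite connected graph. The fractional optimal
pebbling number of $G$ is
\begin{equation}\label{eq:lp}
\lambda(G)\,=\,\min\Bigl\{\sum_x f(x)\ :\ f\ge0,\quad
\sum_x f(x)2^{-d(x,t)}\ge1\ \text{ for all } t\in V(G)\Bigr\}.
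\end{equation}
Moews~\cite{Moews} showed that $o(G^n)$ is within a polynomial factor of $\lambda(G)^n$.
We remove this factor.

\begin{theorem}[Cartesian powers]\label{thm:powers}
For every finite connected graph $G$ there is a constant $C_G$ such that, for all $n\ge1$,
\[
\lambda(G)^n\,\le\,o(G^n)\,\le\,C_G\,\lambda(G)^n.
\]
\end{theorem}

For example, the Hamming graphs satisfy $o(K_q^n)=\Theta((2q/(q+1))^n)$ for each fixed
$q$. We do not prove that $o(Q_n)/(4/3)^n$ converges; the last section describes the
obstacle.

\section*{Lower bound}

We improve the weight-function bound by finding weight that must be wasted. Xue and
Yerger~\cite{XY} and Gy\H{o}ri, Katona and Papp~\cite{GKP} used this strategy for grids.
The estimate in~\cite{GKP} depends on the maximum degree, whereas we need one that is
independent of the dimension.

\begin{proposition}[Lower bound]\label{prop:lower}
For every $n\ge1$, $o(Q_n)\ge\frac{31}{24}\left(\frac43\right)^n$.
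\end{proposition}

Identify the vertices of $Q_n$ with $\mathbb F_2^n$, with standard basis $e_1,\dots,e_n$.
The weight of a vertex $v$ under a distribution $D$ is
\[
W(v)\,=\,\sum_x D(x)2^{-d(x,v)}.
\]
No move increases $W(v)$, so $W(v)\ge k$ whenever $k$ pebbles can be brought to $v$. Also
\begin{equation}\label{eq:mean}
2^{-n}\sum_v W(v)\,=\,|D|\left(\frac34\right)^n.
\end{equation}
Thus we must show that the mean of $W$ is at least $31/24$ when $D$ is solvable.

\begin{lemma}[Heavy neighbors]\label{lem:heavy}
Let $D$ be solvable on $Q_n$, with $n\ge1$. Every vertex of weight less than $4/3$ has a
neighbor of weight at least $2$.
\end{lemma}
\begin{proof}
An empty vertex receives its first pebble from a neighbor holding at least two pebbles,
so it has a neighbor of weight at least $2$. It therefore suffices to show that a vertex
$v$ with $W(v)<4/3$ is empty. Suppose $v$ holds a pebble. All other pebbles together
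contribute less than $1/3$ to $W(v)$. Hence the neighbors of $v$ are empty, and every
vertex at distance two from $v$ has weight less than $1/4+4/3<2$. A neighbor of $v$ is
then an empty vertex with no neighbor of weight at least $2$, a contradiction.
\end{proof}

For a coordinate $a$, put $\Delta_a(v)=2W(v)-W(v+e_a)$.

\begin{lemma}[Local inequalities]\label{lem:local}
The following hold for every distribution on $Q_n$.
\begin{enumerate}
\item[(i)] If $j\ne a$, then $\Delta_a(v)\le2\Delta_a(v+e_j)$.
\item[(ii)] Suppose that $a\ne b$ and $W(t+e_a+e_b)\le W(t)$. If $z=t$, or $z=t+e_j$ with
$j\notin\{a,b\}$, then
\[
W(z+e_a)+W(z+e_b)\,\le\,\tfrac52W(z).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Delta_a(v)=\frac32\sum_{x:\,x_a=v_a}D(x)2^{-d(x,v)}$. Replacing $v$ by $v+e_j$
preserves the range of summation and at worst halves each term. This gives (i).

For (ii), consider a pebble that contributes $\alpha$ to $W(t)$. It contributes $p\alpha$,
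$q\alpha$ and $pq\alpha$ to the weights of $t+e_a$, $t+e_b$ and $t+e_a+e_b$, where
$p,q\in\{\frac12,2\}$. It contributes $r\alpha$, $rp\alpha$ and $rq\alpha$ to the weights
of $z$, $z+e_a$ and $z+e_b$, where $\frac12\le r\le2$. We claim that
\[
r\left(p+q-\tfrac52\right)\,\le\,pq-1.
\]
Both sides vanish if $p\ne q$. The inequality reads $r\le2$ if $p=q=2$, and $r\ge\frac12$
if $p=q=\frac12$. Multiplying by $\alpha$ and summing over all pebbles gives
\[
W(z+e_a)+W(z+e_b)-\tfrac52W(z)\,\le\,W(t+e_a+e_b)-W(t)\,\le\,0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $D$ be solvable and put $c=31/24$. For each vertex $u$, fix a neighbor $\pi(u)$ of
least weight. We claim that every vertex $t$ with $W(t)<c$ equals $\pi(u)$ for some $u$
with $W(t)+W(u)\ge2c$.

The claim implies the proposition. Choose one such $u$ for each $t$. Then $W(u)>c$ and
$u$ determines $t$, so the pairs $\{t,u\}$ are disjoint. Each pair has mean weight at
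least $c$, and each unpaired vertex has weight at least $c$. Now apply~\eqref{eq:mean}.

Suppose the claim fails at $t$, and write $w=W(t)$, so that $1\le w<c<4/3$. If
$W(t+e_a)\ge2c-w$, then $\pi(t+e_a)$ is different from $t$ and has weight at most $w$.
Thus
\begin{equation}\label{eq:rival}
W(t+e_a)\ge2c-w\quad\Longrightarrow\quad
W(t+e_a+e_b)\le w\ \text{ for some } b\ne a.
\end{equation}
Let $M=W(t+e_i)$ be the largest weight of a neighbor of $t$. Lemma~\ref{lem:heavy} gives
$M\ge2>2c-w$. By~\eqref{eq:rival} there is $j\ne i$ with $W(t+e_i+e_j)\le w$. Put
$z=t+e_j$. By Lemma~\ref{lem:local}(ii),
\begin{equation}\label{eq:z}
W(z)\,\le\,\tfrac52w-M\,\le\,\tfrac52w-2\,<\,\tfrac43.
\end{equation}

By Lemma~\ref{lem:heavy} there is $a$ with $W(z+e_a)\ge2$, and $a\ne j$ because $w<2$.
Lemma~\ref{lem:local}(i) and~\eqref{eq:z} give
\begin{equation}\label{eq:a}
W(t+e_a)\,\ge\,2w-2\Delta_a(z)\,\ge\,2w+4-4W(z)\,\ge\,12-8w.
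\end{equation}
This exceeds $2c-w$, since $7w+2c<9c<12$. So~\eqref{eq:rival} provides $b\ne a$ with
$W(t+e_a+e_b)\le w$. Moreover $b\ne j$, because $W(t+e_a+e_j)\ge2$. Put $y=z+e_b$.
Applying Lemma~\ref{lem:local}(ii) at $z$ and at $t$, and using~\eqref{eq:z}
and~\eqref{eq:a}, we get
\[
W(y)\,\le\,\tfrac52W(z)-2\,<\,\tfrac43,
\qquad
W(t+e_b)\,\le\,\tfrac52w-(12-8w)\,<\,2.
\]

By Lemma~\ref{lem:heavy} there is $k$ with $W(y+e_k)\ge2$. Both $y+e_b=z$ and
$y+e_j=t+e_b$ have weight less than $2$, so $k\notin\{b,j\}$. Two applications of
Lemma~\ref{lem:local}(i) give $\Delta_k(t)\le4\Delta_k(y)\le8W(y)-8$. Therefore
\[
M\,\ge\,W(t+e_k)\,\ge\,2w+8-8W(y)\,\ge\,2w+24-20W(z)\,\ge\,20M+24-48w.
\]
Hence $48w\ge19M+24\ge62$, contradicting $w<31/24$.
\end{proof}

\section*{Upper bound}

We keep the scheme of~\cite{Pachter}: random stacks meet a large demand efficiently, and a
product construction turns the stacks on one factor into demands on the next. In that
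paper each random stack travels to the target alone. Our main new ingredient is a lemma
that lets distant stacks merge on the way, which makes random stacks efficient already at
demand $2^{11}$.

\begin{definition}[Demands and stacks]\label{def:demand}
For an integer $T\ge1$, a distribution is $T$-solvable if $T$ pebbles can be brought to
any one chosen vertex. We write $o_T(G)$ for the least size of such a distribution. A
stack of size $S$ is a group of $S$ pebbles on one vertex; several stacks may share a
vertex.
\end{definition}

The following is a form of the product constructions in~\cite{HHH,Pachter}.

\begin{lemma}[Composition]\label{lem:product}
If $G$ has a $T$-solvable distribution made of stacks of sizes $S_1,\dots,S_N$, then for
every connected graph $G'$,
\[
o_T(G\,\square\,G')\,\le\,\sum_{j=1}^N o_{S_j}(G').
\]
\end{lemma}
\begin{proof}
If stack $j$ lies at $z_j$, put a smallest $S_j$-solvable distribution on
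$\{z_j\}\times G'$. Given a target $(x,y)$, use it to bring $S_j$ pebbles to $(z_j,y)$,
for each $j$. The given distribution now appears on $G\times\{y\}$, and it delivers $T$
pebbles to $(x,y)$.
\end{proof}

For integers $m,s\ge0$ and $0\le h\le m$, put
\[
A_h(m)\,=\,\prod_{i=1}^h\frac{m-i+1}{2(s+i)},
\qquad
L(m,s)\,=\,\sum_{h=1}^m A_h(m).
\]

\begin{lemma}[Merging lemma]\label{lem:merge}
If a distribution on $Q_m$ is made of stacks of size $2^s$, then at least $W(t)-L(m,s)$
pebbles can be brought to any vertex $t$.
\end{lemma}
\begin{proof}
Identify the vertices with subsets of $\{1,\dots,m\}$ so that $t=\emptyset$, and regard a
family of stacks as a multiset of vertices. A stack at $x$ has weight $2^{s-|x|}$, its
contribution to $W(t)$. If $|x|<s$, the stack delivers exactly this many pebbles by
itself. So we may assume that $|x|\ge s$ for all stacks.

Call a family a \emph{unit} if its total weight is exactly $1$ and its pebbles suffice to
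reach the target. Call a family \emph{stuck} if it contains no unit. Remove units one at a
time until the remaining family is stuck. Each unit delivers as many pebbles as its
weight, so it suffices to show that a stuck family has weight at most $L(m,s)$.

A single stack with $|x|=s$ is a unit, so all members of a stuck family have $|x|>s$. We
prove by induction on $m$ that, for every stuck family $\mathcal F$ in $Q_m$ and every
nonincreasing function $\phi\colon\{s+1,s+2,\dots\}\to[0,\infty)$,
\begin{equation}\label{eq:stuck}
\sum_{x\in\mathcal F}2^{s-|x|}\phi(|x|)\,\le\,\sum_{h=1}^m A_h(m)\,\phi(s+h).
\end{equation}
Taking $\phi=1$ then proves the lemma. For $m=0$ the family is empty.

Let $m\ge1$. For each coordinate $i$, consider the family
$\mathcal F_i=\{x\setminus\{i\}:x\in\mathcal F,\ i\in x\}$ in $Q_{m-1}$. Its members have
size at least $s$. Two disjoint units in $\mathcal F_i$ would correspond to a subfamily of
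$\mathcal F$ of weight $1$ that brings two pebbles to $\{i\}$, and hence one to
$\emptyset$. This is impossible. So $\mathcal F_i$ consists of a stuck family and at most
one unit.

The function $\psi(k)=\phi(k+1)/(k+1)$ is nonincreasing for $k\ge s$. Count each
$x\in\mathcal F$ once for each of its elements, and apply the induction hypothesis to
$\psi$. Since a unit contributes at most $\psi(s)$,
\[
\sum_{x\in\mathcal F}2^{s-|x|}\phi(|x|)
\,=\,\frac12\sum_{i=1}^m\sum_{y\in\mathcal F_i}2^{s-|y|}\psi(|y|)
\,\le\,\frac m2\Bigl(\psi(s)+\sum_{h=1}^{m-1}A_h(m-1)\,\psi(s+h)\Bigr).
\]
The last expression is the right side of~\eqref{eq:stuck}, because $A_0(m-1)=1$ and
$A_{h+1}(m)=\frac{m}{2(s+h+1)}A_h(m-1)$.
\end{proof}

We use the lemma when $s\ge1$ and $m\le4s$. The quantity $L(m,s)$ increases with $m$, and
$A_h(m)=2^{-h}\binom{m+s}{s+h}/\binom{m+s}{s}$. The standard entropy
estimate~\cite[Ch.~10, Lemma~7]{MS} gives $\binom{5s}{s}\ge(5^5/4^4)^s/\sqrt{6.4s}$. By
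the binomial theorem,
\begin{equation}\label{eq:ell}
L(m,s)\,\le\,\frac{2^s(3/2)^{5s}}{\binom{5s}{s}}
\,\le\,\ell_s\,:=\,\sqrt{6.4s}\left(\frac{3888}{3125}\right)^s.
\end{equation}
The sequence $\ell_s$ is increasing, and
\begin{equation}\label{eq:ellvalues}
\ell_4<13,\qquad\ell_{16}<334,\qquad
\ell_s\,\le\,\sqrt{6.4s}\,e^{-s/80}\,2^{s/3}\,\le\,10\cdot2^{s/3}.
\end{equation}

We also need a known lower-tail bound~\cite{Maurer}. If $Y_1,\dots,Y_N$ are independent
nonnegative random variables whose sum has mean $\mu$, then for $\tau>0$,
\begin{equation}\label{eq:tail}
\mathbb P\Bigl(\sum_jY_j\le\mu-\tau\Bigr)
\,\le\,\exp\!\left(-\frac{\tau^2}{2\sum_j\mathbb EY_j^2}\right).
\end{equation}
This follows from $e^{-y}\le1-y+y^2/2$, for $y\ge0$, and the exponential Markov
inequality.

\begin{lemma}[Random stacks]\label{lem:random}
Let $m\ge1$, $s=\lceil m/4\rceil$ and $H_m=1.4\,m\,2^s(5/6)^m$. If $\omega>0$ satisfies
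\[
\omega-\sqrt{H_m\,\omega}\,\ge\,T+\ell_s,
\]
then $Q_m$ has a $T$-solvable distribution made of $N$ stacks of size $2^s$, where
$N2^s\le(\omega+2)(4/3)^m$. Moreover, $H_m\le96$ for all $m$, and $H_{64}\le51$.
\end{lemma}
\begin{proof}
Put $N=\lceil\omega2^{-s}(4/3)^m\rceil$ and $\mu=N2^s(3/4)^m$. Since $2^s(3/4)^m\le2$, we
have $\omega\le\mu\le\omega+2$. The function $x\mapsto x-\sqrt{H_mx}$ increases where it
is positive, so $\mu-\sqrt{H_m\mu}\ge T+\ell_s$.

Place the stacks at independent uniformly random vertices $x_1,\dots,x_N$. For a fixed
target $t$ we have $W(t)=\sum_jY_j$, where $Y_j=2^{s-d(x_j,t)}$. Here
\[
\sum_j\mathbb EY_j\,=\,\mu,\qquad
\sum_j\mathbb EY_j^2\,=\,N4^s\left(\frac58\right)^m\,=\,\mu\,2^s\left(\frac56\right)^m.
\]
By~\eqref{eq:tail}, the probability that $W(t)\le\mu-\sqrt{H_m\mu}$ is at most
$e^{-0.7m}<2^{-m}$. So some placement has $W(t)\ge T+\ell_s$ for all $t$. It is
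$T$-solvable by Lemma~\ref{lem:merge} and~\eqref{eq:ell}.

Finally, $2^{1/4}\cdot\frac56<e^{-0.00903}$, whence
\[
H_m\,\le\,1.4\cdot2^{3/4}\,m\,e^{-0.00903m}\,\le\,\frac{1.4\cdot2^{3/4}}{0.00903\,e}\,<\,96,
\]
and $H_{64}=89.6\,(625/648)^{16}<51$.
\end{proof}

\begin{theorem}[High demand in every dimension]\label{thm:demand}
For all $n\ge0$ and $T\ge2^{16}$,
\[
T\left(\frac43\right)^n\,\le\,o_T(Q_n)\,\le\,\bigl(T+24\sqrt T\bigr)\left(\frac43\right)^n.
\]
\end{theorem}
\begin{proof}
The lower bound follows from~\eqref{eq:mean}. We prove the upper bound by induction on
$n$, for all $T\ge2^{16}$ at once. The case $n=0$ is trivial.

Put $s=\lfloor\frac32\log_2T\rfloor$ and $\omega=T+21\sqrt T-2$. Then $\omega\le1.083\,T$,
so $\sqrt{96\omega}\le10.2\sqrt T$. By~\eqref{eq:ellvalues},
\[
\omega-\sqrt{96\omega}\,\ge\,T+10\sqrt T\,\ge\,T+\ell_s.
\]
Thus Lemma~\ref{lem:random} applies with this $\omega$ in each dimension $1\le m\le4s$.
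This settles the case $n\le4s$.

If $n>4s$, apply that lemma with $m=4s$. Its stacks have size
$2^s\ge T^{3/2}/2\ge128\,T$. Lemma~\ref{lem:product} and the induction hypothesis give
\[
o_T(Q_n)\,\le\,N\,o_{2^s}(Q_{n-4s})
\,\le\,\bigl(T+21\sqrt T\bigr)\left(1+\frac{24}{\sqrt{128\,T}}\right)\left(\frac43\right)^n
\,\le\,\bigl(T+24\sqrt T\bigr)\left(\frac43\right)^n.\qedhere
\]
\end{proof}

For small demands we use explicit distributions. Two antipodal stacks of size
$2^{\lfloor m/2\rfloor}$ solve $Q_m$, as every vertex is within distance
$\lfloor m/2\rfloor$ of one of them. The next distribution comes from a Hadamard code;
see~\cite{Herscovici} for earlier uses of codes in explicit constructions.

\begin{lemma}[Hadamard stacks]\label{lem:hadamard}
There is a $64$-solvable distribution on $Q_{24}$ made of $48$ stacks of size $2^{11}$.
\end{lemma}
\begin{proof}
Write the vertices as vectors in $\{\pm1\}^{24}$. Let $h_1,\dots,h_{24}$ be the rows of a
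Hadamard matrix of order $24$, such as Paley's~\cite[Ch.~2]{MS}, and place a stack on each
of the vertices $\pm h_j$. For a target $t$, the numbers $y_j=|\langle t,h_j\rangle|/2$
are integers, and orthogonality gives $\sum_jy_j^2=144$. One of $\pm h_j$ is at distance
$12-y_j$ from $t$. If $y_j\ge1$, its stack delivers $2^{y_j-1}\ge\frac49y_j^2$ pebbles.
The total delivered is at least $\frac49\cdot144=64$.
\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
For every $n\ge1$, $o(Q_n)\le7\left(\frac43\right)^n$.
\end{theorem}
\begin{proof}
We first show that, for all $n\ge0$,
\begin{equation}\label{eq:2048}
o_{2048}(Q_n)\,\le\,3021\left(\frac43\right)^n.
\end{equation}
This is trivial for $n=0$. By~\eqref{eq:ellvalues} we have $2048+\ell_{16}<2382$. For
$1\le n\le64$, use Lemma~\ref{lem:random} with $\omega=2920$, noting that
$2920-\sqrt{96\cdot2920}>2390$. For $n>64$, use it with $m=64$ and $\omega=2760$, noting
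that $2760-\sqrt{51\cdot2760}>2384$. The stacks then have size $2^{16}$, so
Lemma~\ref{lem:product} and Theorem~\ref{thm:demand} give
\[
o_{2048}(Q_n)\,\le\,2762\left(1+\frac{24}{256}\right)\left(\frac43\right)^n
\,<\,3021\left(\frac43\right)^n.
\]

Suppose that $n\ge37$. Apply Lemma~\ref{lem:product} to two antipodal stacks on $Q_{13}$,
and then to the distribution of Lemma~\ref{lem:hadamard}. By~\eqref{eq:2048},
\[
o(Q_n)\,\le\,2\,o_{64}(Q_{n-13})\,\le\,96\,o_{2048}(Q_{n-37})
\,\le\,96\cdot3021\left(\frac43\right)^{n-37}\,<\,6.92\left(\frac43\right)^n.
\]

Suppose that $22\le n\le36$. Lemma~\ref{lem:random} applies with $m=n-21$, $T=1024$ and
$\omega=1410$, because $\lceil m/4\rceil\le4$ and
$1410-\sqrt{96\cdot1410}>1042>1024+\ell_4$. Starting from two antipodal stacks on
$Q_{21}$, we obtain
\[
o(Q_n)\,\le\,2\,o_{1024}(Q_{n-21})\,\le\,2824\left(\frac43\right)^{n-21}
\,<\,6.72\left(\frac43\right)^n.
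\]

Finally, for $n\le21$, two antipodal stacks give
$o(Q_n)\le2(9/8)^{10}(4/3)^n<6.5\,(4/3)^n$.
\end{proof}

Together, Proposition~\ref{prop:lower} and Theorem~\ref{thm:upper} prove
Theorem~\ref{thm:main}.

\section*{Powers of other graphs}

In $G^m$, the distance from which a target draws most of its weight may vary by a multiple
of $m$ from one target to another. No single annulus of the kind used in~\cite{Pachter}
then serves all targets. We instead take stacks large enough to cross the whole graph, and
discard only those very close to the target. The gain in stack size is small, but it is
enough to continue the recursion.

Let $G$ have vertex set $V$ and diameter $R$. Put $\lambda=\lambda(G)$ and
$S_m=2^{Rm}$, and fix an optimal function $f$ in~\eqref{eq:lp}.

\begin{lemma}[Random stacks in a power]\label{lem:power}
Suppose that $f$ is positive on at least two vertices. There are $\beta>0$ and $m_0\ge2$
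with the following property. If $m\ge m_0$ and $T\ge2^{(R-\beta/2)m}$, then $G^m$ has a
$T$-solvable distribution made of $N$ stacks of size $S_m$, where
\[
NS_m\,\le\,(1+5m^{-2})\,T\lambda^m.
\]
\end{lemma}
\begin{proof}
For $v\in V$ put $w(v)=\sum_xf(x)2^{-d(x,v)}$, and define a probability measure on $V$ by
$P_v(x)=f(x)2^{-d(x,v)}/w(v)$. The hypothesis on $f$ gives $1\le w(v)<\lambda$ and
$P_v(x\ne v)>0$. Choose $\beta>0$ so that $2^\beta\le\lambda$ and $P_v(x\ne v)\ge2\beta$
for every $v$. Put $\varepsilon=m^{-2}$, and take $m$ large throughout.

For $t\in V^m$, let $P_t=P_{t_1}\times\dots\times P_{t_m}$. The distance $d(x,t)$ is at
least the number of coordinates with $x_i\ne t_i$. Hoeffding's
inequality~\cite{Hoeffding} therefore gives
\[
P_t\bigl(d(x,t)<\beta m\bigr)\,\le\,e^{-2\beta^2m}\,\le\,\varepsilon.
\]
Let $N=\lceil(1+4\varepsilon)T\lambda^m/S_m\rceil$. Since
$T\lambda^m/S_m\ge2^{\beta m/2}\ge1/\varepsilon$, this satisfies the stated bound. Place
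the stacks at $N$ independent random vertices, each drawn from the product measure
$(f/\lambda)^{\otimes m}$.

Fix $t$. If stack $j$ is at distance $d$ from $t$, put $Y_j=S_m2^{-d}$ when $d\ge\beta m$,
and $Y_j=0$ otherwise. As $d\le Rm$, the stack can deliver $Y_j$ pebbles to $t$. We have
$Y_j\le B:=2^{(R-\beta)m}$, and the mean of $\sum_jY_j$ is
\[
\mu\,=\,NS_m\lambda^{-m}\,P_t\bigl(d(x,t)\ge\beta m\bigr)\prod_{i=1}^mw(t_i)
\,\ge\,(1+4\varepsilon)(1-\varepsilon)T\,\ge\,(1+2\varepsilon)T.
\]
Hence $T\le(1-\varepsilon)\mu$. Using $\sum_j\mathbb EY_j^2\le B\mu$ in~\eqref{eq:tail},
we get
\[
\mathbb P\Bigl(\sum_jY_j<T\Bigr)\,\le\,\exp\!\left(-\frac{\varepsilon^2\mu}{2B}\right)
\,\le\,\exp\!\left(-\frac{2^{\beta m/2}}{2m^4}\right)\,<\,|V|^{-m}.
\]
So some placement works for all targets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
The lower bound is due to Moews~\cite{Moews}, and we recall the argument. By linear
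programming duality there is $g\ge0$ on $V$ with $\sum_tg(t)=\lambda$ and
$\sum_tg(t)2^{-d(x,t)}\le1$ for all $x$. A solvable distribution $D$ on $G^n$ gives every
vertex weight at least $1$, so
\[
|D|\,\ge\,\sum_xD(x)\sum_tg^{\otimes n}(t)2^{-d(x,t)}
\,\ge\,\sum_tg^{\otimes n}(t)\,=\,\lambda^n.
\]

For the upper bound, first suppose that $f$ is supported on one vertex $v$. Then
$\lambda=2^{\max_td(v,t)}$, and a stack of size $\lambda^n$ at $(v,\dots,v)$ solves $G^n$.

Otherwise, take $\beta$ and $m_0$ from Lemma~\ref{lem:power}. Increase $m_0$ so that
$(R-\beta/2)(m+1)\le Rm$ for all $m\ge m_0$. We show by induction on $n\ge0$ that, for all
$m\ge m_0$,
\[
o_{S_m}(G^n)\,\le\,K_mS_m\lambda^n,
\qquad\text{where }K_m\,=\,S_{m_0}\prod_{k>m}(1+5k^{-2})\,<\,\infty.
\]
If $n<m_0$, a single stack of size $S_mS_n$ suffices. If $m_0\le n\le m$, apply
Lemma~\ref{lem:power} in dimension $n$ with $T=S_m$, and note that
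$1+5n^{-2}\le4\le S_{m_0}$. If $n>m$, apply it in dimension $m+1$ with $T=S_m$.
Lemma~\ref{lem:product} and the induction hypothesis then give
\[
o_{S_m}(G^n)\,\le\,N\,o_{S_{m+1}}(G^{n-m-1})
\,\le\,\bigl(1+5(m+1)^{-2}\bigr)K_{m+1}S_m\lambda^n\,=\,K_mS_m\lambda^n.
\]
Since $o(G^n)\le o_{S_{m_0}}(G^n)$, we may take $C_G=K_{m_0}S_{m_0}$.
\end{proof}

\section*{The limit remains open}

Theorem~\ref{thm:main} places the ratio $\rho_n=o(Q_n)/(4/3)^n$ in the interval
$[31/24,7]$. We have no reason to think that either endpoint is sharp, and we have not
proved that $\rho_n$ converges.

The obstacle to convergence is the possible use of small piles. Suppose that $D$ is an
optimal distribution on $Q_m$, and that a fraction $\eta$ of its pebbles lie on vertices
holding fewer than $S$ pebbles, where $S\ge2^{16}$. Apply Lemma~\ref{lem:product} with one
stack for each occupied vertex. Use Theorem~\ref{thm:demand} for stacks of size at least
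$S$, and $o_T(Q_n)\le T\,o(Q_n)\le7T(4/3)^n$ for the others. This gives
\[
\limsup_{n\to\infty}\rho_n\,\le\,\left(1+\frac{24}{\sqrt S}+7\eta\right)\rho_m.
\]
So the limit exists if optimal distributions can be chosen with $\eta\to0$ as
$m\to\infty$, for each fixed $S$. Can they always be chosen in this way?

\end{document}
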